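\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage{hyperref, bm}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bb}{\bm{b}}
\newcommand{\be}{\bm{e}}
\newcommand{\bg}{\bm{g}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bff}{\bm{f}}
\newcommand{\bom}{\bm{\omega}}
\newcommand{\bphi}{\bm{\varphi}}
\newcommand{\bPhi}{\bm{\Phi}}
\newcommand{\X}{\bm{X}}
\newcommand{\Y}{\bm{Y}}
\newcommand{\I}{{\bf I}}
\newcommand{\p}{\partial}
\renewcommand{\div}{{\rm{div}\,}}
\newcommand{\curl}{{\rm{curl}\,}}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\mc}[1]{\mathcal{#1}}

\newtheorem{theorem}{Theorem}[section]
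\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{A direct proof of the slender body error bound for a rigid loop in Stokes flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the error bound of Mori and Ohm for the regularized slender body approximation of a thin rigid loop in Stokes flow. A single energy estimate compares the true flow with an explicit line distribution of Stokeslets and doublets. No auxiliary boundary value problem or boundary regularity estimate is needed. The argument also improves the rate in the fiber radius $\epsilon$ from $\sqrt{\epsilon}\abs{\log\epsilon}^{3/2}$ to $\epsilon\abs{\log\epsilon}^{3/2}$, and the factor multiplying the regularization error from $\epsilon^{-1/2}$ to $\abs{\log\epsilon}^{1/2}$.
\end{abstract}

\section{Introduction}
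A rigid body driven through a viscous fluid by a given force and torque moves with velocities determined by an exterior Stokes problem \cite{galdi1999,weinberger}. We consider this problem for a tube $\Sigma_\epsilon$ of radius $\epsilon$ about a closed curve $\X:\T=\R/\Z\to\R^3$, with center of mass at the origin (see Section \ref{geometry}). Let $\Omega_\epsilon=\R^3\setminus\overline{\Sigma_\epsilon}$ and $\Gamma_\epsilon=\p\Sigma_\epsilon$, and let $\bm{n}$ be the unit normal pointing into the body. Write $\E(\bu)=\frac12(\nabla\bu+\nabla\bu^{\rm T})$ and $\bm{\sigma}(\bu,p)=2\E(\bu)-p\I$. Given $\bm{F},\bm{T}\in\R^3$, the \emph{mobility problem} asks for a flow $(\bu^{\rm r},p^{\rm r})$ and vectors $\bv^{\rm r},\bom^{\rm r}\in\R^3$ such that
\begin{equation}\label{rigid}
\begin{gathered}
-\Delta\bu^{\rm r}+\nabla p^{\rm r}=0,\quad \div\bu^{\rm r}=0 \quad\text{in }\Omega_\epsilon,\\
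\bu^{\rm r}=\bv^{\rm r}+\bom^{\rm r}\times\bx \quad\text{on }\Gamma_\epsilon,\qquad \bu^{\rm r}\to0\quad\text{as }\abs{\bx}\to\infty,\\
\int_{\Gamma_\epsilon}\bm{\sigma}(\bu^{\rm r},p^{\rm r})\bm{n}\,dS=\bm{F},\qquad
\int_{\Gamma_\epsilon}\bx\times\bm{\sigma}(\bu^{\rm r},p^{\rm r})\bm{n}\,dS=\bm{T}.
\end{gathered}
\end{equation}

Slender body theory \cite{johnson,keller} replaces \eqref{rigid} by an integral equation on the centerline. Let $\be_t=\X'$ be the unit tangent, and let
\[ \mc{S}(\by)=\frac{\I}{\abs{\by}}+\frac{\by\by^{\rm T}}{\abs{\by}^3} \]
be the Stokeslet. In its periodic form \cite{shelley}, the theory assigns to a line force density $\bff$ the fiber velocity $\bu^{\rm s}_{\rm C}=\bm{\Lambda}[\bff]+\bm{K}[\bff]$, where
\begin{equation}\label{SBT}
\begin{aligned}
8\pi\bm{\Lambda}[\bff](s)&=\big[\I-3\be_t\be_t^{\rm T}-2(\I+\be_t\be_t^{\rm T})\log(\pi\epsilon/4)\big]\bff(s),\\
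8\pi\bm{K}[\bff](s)&=\int_\T\bigg[\mc{S}\big(\X(s)-\X(s')\big)\bff(s')-\frac{\I+\be_t(s)\be_t(s)^{\rm T}}{\abs{\sin(\pi(s-s'))/\pi}}\bff(s)\bigg]ds'.
\end{aligned}
\end{equation}
Since $\bm{\Lambda}+\bm{K}$ can fail to be invertible \cite{gotz,shelley}, a regularization $r_\epsilon$ is added, whose form will play no role here. The approximate mobility problem is then to find $\bff^{\rm s}$, $\bv^{\rm s}$, $\bom^{\rm s}$ with
\begin{gather}
\int_\T\bff^{\rm s}\,ds=\bm{F},\qquad \int_\T\X\times\bff^{\rm s}\,ds=\bm{T},\label{cond1}\\
\bm{\Lambda}[\bff^{\rm s}]+\bm{K}[\bff^{\rm s}]+r_\epsilon[\bff^{\rm s}]=\bv^{\rm s}+\bom^{\rm s}\times\X\quad\text{on }\T.\label{cond2}
\end{gather}

Mori and Ohm \cite[Theorem 1.1]{MO} proved that, for a $C^3$ centerline, any solution with $\bff^{\rm s}\in C^1(\T)$ satisfies
\begin{equation}\label{MO_bound}
\begin{aligned}
\abs{\bv^{\rm r}-\bv^{\rm s}}+\abs{\bom^{\rm r}-\bom^{\rm s}}\le C\Big(&\sqrt\epsilon\abs{\log\epsilon}^{3/2}\big(\norm{\bff^{\rm s}}_{C^1(\T)}+\abs{\bm{F}}+\abs{\bm{T}}\big)\\
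&+\epsilon^{-1/2}\norm{r_\epsilon[\bff^{\rm s}]}_{L^2(\T)}\Big).
\end{aligned}
\end{equation}
Their constant depends on $\max\abs{\X'''}$ and on the quantities $c_\Gamma$, $\kappa_{\max}$ of Section \ref{geometry}. They also suggested that the rate $\sqrt\epsilon$ might be improved. We prove the following.

\begin{theorem}\label{main}
Let $\Sigma_\epsilon$ be as in Section \ref{geometry} and let $\bm{F},\bm{T}\in\R^3$. If $\bff^{\rm s}\in C^1(\T)$ and $\bv^{\rm s},\bom^{\rm s}\in\R^3$ satisfy \eqref{cond1}--\eqref{cond2}, then the solution of \eqref{rigid} obeys
\begin{equation}\label{main_bound}
\abs{\bv^{\rm r}-\bv^{\rm s}}+\abs{\bom^{\rm r}-\bom^{\rm s}}\le C\Big(\epsilon\abs{\log\epsilon}^{3/2}\norm{\bff^{\rm s}}_{C^1(\T)}+\abs{\log\epsilon}^{1/2}\norm{r_\epsilon[\bff^{\rm s}]}_{L^2(\T)}\Big),
\end{equation}
where $C$ depends only on $c_\Gamma$ and $\kappa_{\max}$. In particular, \eqref{MO_bound} holds.
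\end{theorem}

The last assertion follows from $\epsilon\le\sqrt\epsilon$ and $\abs{\log\epsilon}\le\epsilon^{-1}$. Like \eqref{MO_bound}, this is an \emph{a posteriori} estimate: the existence of $\bff^{\rm s}$ is a hypothesis.

The proof in \cite{MO}, which is the only earlier one we know, passes through two auxiliary boundary value problems. It uses the error theorem of Mori, Ohm and Spirn \cite{MOS} for flexible fibers, the uniform Korn inequality and divergence solver constructed there, and an $\epsilon$-explicit bound for second derivatives of the velocity up to the boundary. We use none of these. Apart from the weak solvability of \eqref{rigid} for fixed $\epsilon$, we rely only on textbook facts, such as the Sobolev inequality in $\R^3$ and the Poincar\'e inequality in a box.

Several of our ideas come from earlier work. The comparison flow \eqref{us} below is the classical one of Johnson \cite{johnson}. Bounds of the type in Lemma \ref{residual}, the extension of a boundary residual by a cutoff at scale $\epsilon$, and the logarithmic trace estimate appear in \cite{MOS}; we give short proofs of what we need. Lemma \ref{rigid_bd} is \cite[Lemma 1.3]{MO}, where it is proved by compactness. H\"ofer, Prange and Sueur \cite{HPS} compare the flow around rigid filaments directly with a line distribution of Stokeslets by an energy argument. Their results concern the local, leading order theory, and give the resistance matrix with relative error $O(\abs{\log\epsilon}^{-1/2})$; see also \cite{HH}. Finally, our pressure estimate combines Caccioppoli's inequality with a Hardy--Poincar\'e inequality in the manner of Boas and Straube \cite{BS}. Kondratiev and Oleinik \cite{KO} used such a combination to prove Korn's inequality.

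\subsection{Outline of the proof of Theorem \ref{main}}
Throughout, $L=\abs{\log\epsilon}$, and $C,c>0$ denote constants depending only on $c_\Gamma$ and $\kappa_{\max}$. Points of $\Gamma_\epsilon$ are written $\bx=\X(s)+\epsilon\be_\rho(s,\theta)$, where $\be_\rho$ is a unit normal to the centerline, and functions on $\Gamma_\epsilon$ are regarded as functions of $(s,\theta)$. Given $\bff$, define
\begin{equation}\label{us}
\begin{gathered}
\bu^{\rm s}(\bx)=\frac1{8\pi}\int_\T\mc{G}\big(\bx-\X(s')\big)\bff(s')\,ds',\\
\mc{G}(\by)=\Big(1+\frac{\epsilon^2}{4}\Delta\Big)\mc{S}(\by)=\mc{S}(\by)+\frac{\epsilon^2}{2}\bigg(\frac{\I}{\abs{\by}^3}-\frac{3\by\by^{\rm T}}{\abs{\by}^5}\bigg).
\end{gathered}
\end{equation}
This is an exact Stokes flow in $\Omega_\epsilon$, and under \eqref{cond1} it carries exactly the force $\bm{F}$ and torque $\bm{T}$. The only condition in \eqref{rigid} that it violates is rigidity on $\Gamma_\epsilon$.

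We need three lemmas. The first says that a rigid motion is controlled by its values on the centerline.

\begin{lemma}\label{rigid_bd}
For all $\bv,\bom\in\R^3$, we have $\abs{\bv}+\abs{\bom}\le C\norm{\bv+\bom\times\X}_{L^2(\T)}$.
\end{lemma}

The second says that any rigid motion close to $\bu^{\rm s}$ on $\Gamma_\epsilon$ is close to the true one.

\begin{lemma}\label{stability}
Let $\bff\in C^1(\T)$ satisfy \eqref{cond1}. For $\bv,\bom\in\R^3$, set $\bb=\bu^{\rm s}-(\bv+\bom\times\bx)$ on $\Gamma_\epsilon$. Then
\[ \abs{\bv^{\rm r}-\bv}+\abs{\bom^{\rm r}-\bom}\le CL^{1/2}\,\big\|\abs{\bb}+\abs{\p_\theta\bb}+\epsilon\abs{\p_s\bb}\big\|_{L^2(\T\times(0,2\pi))}. \]
\end{lemma}

The third relates $\bu^{\rm s}$ to the centerline expression \eqref{SBT}.

\begin{lemma}\label{residual}
Let $\bff\in C^1(\T)$. At every point of $\Gamma_\epsilon$,
\[ \abs{\bu^{\rm s}-\bu^{\rm s}_{\rm C}(s)}+\abs{\p_\theta\bu^{\rm s}}+\epsilon\abs{\p_s\bu^{\rm s}}+\epsilon\abs{\bu^{\rm s}_{\rm C}(s)}\le C\epsilon L\norm{\bff}_{C^1(\T)}. \]
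\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\bff=\bff^{\rm s}$, $\bv=\bv^{\rm s}$, $\bom=\bom^{\rm s}$, and write $\bm{r}=r_\epsilon[\bff^{\rm s}]$. By \eqref{cond2}, the residual has the two expressions
\[ \bb=\bu^{\rm s}-(\bv^{\rm s}+\bom^{\rm s}\times\bx)=(\bu^{\rm s}-\bu^{\rm s}_{\rm C})-\bm{r}-\epsilon\,\bom^{\rm s}\times\be_\rho . \]
We use the second to bound $\bb$ and the first to bound its derivatives, so $\bm{r}$ is never differentiated. Since $\abs{\p_\theta\bx}=\epsilon$ and $\abs{\p_s\bx}\le C$ on $\Gamma_\epsilon$, Lemma \ref{residual} gives
\[ \abs{\bb}+\abs{\p_\theta\bb}+\epsilon\abs{\p_s\bb}\le C\epsilon\big(L\norm{\bff}_{C^1(\T)}+\abs{\bom^{\rm s}}\big)+\abs{\bm{r}(s)}. \]
By Lemma \ref{rigid_bd}, \eqref{cond2} and Lemma \ref{residual},
\[ \abs{\bom^{\rm s}}\le C\norm{\bu^{\rm s}_{\rm C}+\bm{r}}_{L^2(\T)}\le C\big(L\norm{\bff}_{C^1(\T)}+\norm{\bm{r}}_{L^2(\T)}\big). \]
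Lemma \ref{stability} now yields \eqref{main_bound}.
\end{proof}

Section \ref{framework} fixes the setting. Lemmas \ref{rigid_bd}, \ref{stability} and \ref{residual} are proved in Sections \ref{sec_rigid}, \ref{sec_stability} and \ref{sec_residual}, respectively, and the pressure estimate is proved in Appendix \ref{app}.

\section{Geometry and weak formulation}\label{framework}

\subsection{Geometry of the loop}\label{geometry}
The geometry is that of \cite{MO,MOS}, with only two derivatives required of the centerline. Let $\X\in C^2(\T)$ be parameterized by arclength, let $\kappa_{\max}=\max\abs{\X''}$, and assume that for some $c_\Gamma>0$,
\begin{equation}\label{chord}
\abs{\X(s+t)-\X(s)}\ge c_\Gamma\abs{t},\qquad s\in\T,\quad \abs{t}\le\tfrac12 .
\end{equation}
A closed curve of unit length has $\kappa_{\max}\ge2\pi$. Complete $\be_t$ to a periodic $C^1$ orthonormal frame $(\be_t,\be_{n_1},\be_{n_2})$ whose twist $\kappa_3=\be_{n_1}'\cdot\be_{n_2}$ is a constant with $\abs{\kappa_3}\le\pi$. (Parallel transport, followed by a uniform twist that closes up the frame, does this.) Put
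\[ \be_\rho=\cos\theta\,\be_{n_1}+\sin\theta\,\be_{n_2},\qquad \be_\theta=\p_\theta\be_\rho . \]
Fix $r_{\max}=r_{\max}(c_\Gamma,\kappa_{\max})\le1/(2\kappa_{\max})$ such that points within distance $r_{\max}$ of the curve have unique tubular coordinates
\[ \bx=\X(s)+\rho\be_\rho(s,\theta),\qquad 0\le\rho<r_{\max}. \]
A nearest point on the curve provides such coordinates, so $\rho$ is the distance from $\bx$ to the curve. For $0<\epsilon<r_{\max}/4$, the body is $\Sigma_\epsilon=\{\rho<\epsilon\}$. Note that $L\ge1$. Also $\abs{\X}\le1$, because the center of mass is at the origin.

With $\widehat\kappa=\X''\cdot\be_\rho$, we have $\abs{\rho\widehat\kappa}\le\frac12$ and
\begin{equation}\label{frame}
\p_\rho\bx=\be_\rho,\qquad \p_\theta\bx=\rho\be_\theta,\qquad \p_s\bx=(1-\rho\widehat\kappa)\be_t+\rho\kappa_3\be_\theta .
\end{equation}
Hence, up to absolute constants,
\begin{equation}\label{comparable}
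d\bx\asymp\rho\,d\rho\,d\theta\,ds,\qquad \abs{\nabla g}\asymp\abs{\p_\rho g}+\rho^{-1}\abs{\p_\theta g}+\abs{\p_sg}.
\end{equation}
We also fix a cutoff $\psi(\rho)\in[0,1]$ with $\abs{\psi'}\le C$, equal to $1$ for $\rho\le r_{\max}/2$ and to $0$ for $\rho\ge3r_{\max}/4$.

\subsection{Weak form of \eqref{rigid}}
As is customary, we extend velocity fields rigidly into the body. Let
\[ \mc{R}_\epsilon=\big\{\bphi\in L^6(\R^3):\ \nabla\bphi\in L^2(\R^3),\ \ \bphi=\bv_\varphi+\bom_\varphi\times\bx\text{ in }\Sigma_\epsilon\text{ for some }\bv_\varphi,\bom_\varphi\in\R^3\big\}. \]
The solution of \eqref{rigid} is the unique pair $(\bu^{\rm r},p^{\rm r})\in\mc{R}_\epsilon\times L^2(\Omega_\epsilon)$ with $\div\bu^{\rm r}=0$ and
\begin{equation}\label{weak}
\int_{\Omega_\epsilon}\big(2\E(\bu^{\rm r}):\E(\bphi)-p^{\rm r}\,\div\bphi\big)\,d\bx=\bm{F}\cdot\bv_\varphi+\bm{T}\cdot\bom_\varphi\qquad\text{for all }\bphi\in\mc{R}_\epsilon .
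\end{equation}
It exists for each fixed $\epsilon$ and is smooth in the open set $\Omega_\epsilon$; see \cite{galdi1999,galdi2011,weinberger}.

\subsection{Two inequalities}
On the whole space, integration by parts gives $2\norm{\E(\bphi)}_{L^2}^2=\norm{\nabla\bphi}_{L^2}^2+\norm{\div\bphi}_{L^2}^2$. For $\bphi\in\mc{R}_\epsilon$ we have $\E(\bphi)=0$ in $\Sigma_\epsilon$, and therefore
\begin{equation}\label{korn}
\norm{\nabla\bphi}_{L^2(\R^3)}^2\le2\norm{\E(\bphi)}_{L^2(\Omega_\epsilon)}^2 .
\end{equation}
The pressure will be needed only near the fiber, and only up to a constant.

\begin{lemma}\label{pressure}
If $(\bz,q)$ is a smooth solution of the Stokes equations in $\Omega_\epsilon$ with $\nabla\bz\in L^2(\Omega_\epsilon)$, then there is $q_0\in\R$ such that
\[ \norm{q-q_0}_{L^2(\{\epsilon<\rho<2\epsilon\})}\le C\norm{\nabla\bz}_{L^2(\Omega_\epsilon)}. \]
\end{lemma}
See Appendix \ref{app} for the proof.

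\section{Proof of Lemma \ref{rigid_bd} and a trace estimate}\label{sec_rigid}

\begin{proof}[Proof of Lemma \ref{rigid_bd}]
Let $\bg=\bv+\bom\times\X$, so that $\bg'=\bom\times\be_t$ and $\abs{\bg''}\le\kappa_{\max}\abs{\bom}$. The curve is closed, so $\bom\cdot\be_t$ has mean zero and vanishes somewhere. At that point $\abs{\bg'}=\abs{\bom}$, and hence $\abs{\bg'}\ge\abs{\bom}/2$ on an arc of length $1/\kappa_{\max}$. It follows that
\[ \frac{\abs{\bom}^2}{4\kappa_{\max}}\le\int_\T\abs{\bg'}^2ds=-\int_\T\bg\cdot\bg''\,ds\le\kappa_{\max}\abs{\bom}\norm{\bg}_{L^2(\T)}. \]
This bounds $\abs{\bom}$. Finally, $\abs{\bv}\le\norm{\bg}_{L^2(\T)}+\abs{\bom}$.
\end{proof}

\begin{corollary}\label{trace}
Every $\bphi\in\mc{R}_\epsilon$ satisfies $\abs{\bv_\varphi}+\abs{\bom_\varphi}\le CL^{1/2}\norm{\nabla\bphi}_{L^2(\R^3)}$.
\end{corollary}

\begin{proof}
Averaging $\bphi$ over the circle $\rho=\epsilon$ gives, for almost every $s$,
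\[ \bv_\varphi+\bom_\varphi\times\X(s)=-\frac1{2\pi}\int_0^{2\pi}\int_\epsilon^{r_{\max}}\p_\rho(\psi\bphi)\,d\rho\,d\theta . \]
Since $\int_\epsilon^{r_{\max}}d\rho/\rho\le L$, Cauchy--Schwarz and \eqref{comparable} bound the $L^2(\T)$ norm of the left side by $CL^{1/2}\norm{\nabla(\psi\bphi)}_{L^2(\R^3)}$. By the H\"older and Sobolev inequalities, $\norm{\bphi\nabla\psi}_{L^2}\le C\norm{\bphi}_{L^6}\le C\norm{\nabla\bphi}_{L^2}$. Now apply Lemma \ref{rigid_bd}.
\end{proof}

\section{True flow versus slender body flow}\label{sec_stability}
We first check that $\bu^{\rm s}$ carries the right force and torque. Fix $s'$ and put $\by=\bx-\X(s')$. The Stokeslet $\frac1{8\pi}\mc{S}(\by)\bff(s')$, with pressure $\by\cdot\bff(s')/(4\pi\abs{\by}^3)$, solves the Stokes equations for $\by\ne0$. So does the doublet $\Delta\mc{S}(\by)\bff(s')=-2\nabla^2\abs{\by}^{-1}\bff(s')$, with zero pressure. By the divergence theorem, their force, torque and volume flux across $\Gamma_\epsilon$ can be computed on a large sphere centered at $\X(s')$. There the Stokeslet has traction $\frac{3}{4\pi}(\by\cdot\bff(s'))\by/\abs{\by}^4$, which gives force $\bff(s')$ and torque $\X(s')\times\bff(s')$. The doublet has stress $O(\abs{\by}^{-4})$ and contributes to neither. Both fluxes vanish, since the velocities are even in $\by$.

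Now integrate in $s'$, and call the resulting pressure $p^{\rm s}$. The pair $(\bu^{\rm s},p^{\rm s})$ is a Stokes flow, smooth up to $\Gamma_\epsilon$, with $\bu^{\rm s}=O(\abs{\bx}^{-1})$ and $\nabla\bu^{\rm s},p^{\rm s}=O(\abs{\bx}^{-2})$ at infinity. It has zero flux across $\Gamma_\epsilon$ and, under \eqref{cond1}, force $\bm{F}$ and torque $\bm{T}$. Integration by parts shows that it satisfies the identity \eqref{weak}. Thus the differences $\bz=\bu^{\rm r}-\bu^{\rm s}$ and $q=p^{\rm r}-p^{\rm s}$ satisfy
\begin{equation}\label{orth}
\int_{\Omega_\epsilon}2\E(\bz):\E(\bphi)\,d\bx=\int_{\Omega_\epsilon}q\,\div\bphi\,d\bx\qquad\text{for all }\bphi\in\mc{R}_\epsilon .
\end{equation}

\begin{proof}[Proof of Lemma \ref{stability}]
Extend the residual into $\Omega_\epsilon$ by setting
\[ \bPhi=(2-\rho/\epsilon)\,\bb(s,\theta)\quad\text{for }\epsilon\le\rho\le2\epsilon, \]
and $\bPhi=0$ elsewhere. By \eqref{comparable},
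\begin{equation}\label{Phi}
\norm{\nabla\bPhi}_{L^2(\Omega_\epsilon)}\le C\big\|\abs{\bb}+\abs{\p_\theta\bb}+\epsilon\abs{\p_s\bb}\big\|_{L^2(\T\times(0,2\pi))}.
\end{equation}
Neither $\bu^{\rm s}$ nor a rigid motion has net flux across $\Gamma_\epsilon$, so $\int_{\Omega_\epsilon}\div\bPhi\,d\bx=0$.

The field $\bphi=\bz+\bPhi$ equals $(\bv^{\rm r}-\bv)+(\bom^{\rm r}-\bom)\times\bx$ on $\Gamma_\epsilon$. Extended into $\Sigma_\epsilon$ by this formula, it belongs to $\mc{R}_\epsilon$, and $\div\bphi=\div\bPhi$ in $\Omega_\epsilon$. We use in turn \eqref{korn}, \eqref{orth} and Lemma \ref{pressure}. With unlabeled norms taken in $L^2(\Omega_\epsilon)$,
\begin{align*}
\norm{\nabla\bphi}_{L^2(\R^3)}^2&\le\int_{\Omega_\epsilon}2\E(\bPhi+\bz):\E(\bphi)\,d\bx\\
&=\int_{\Omega_\epsilon}\big(2\E(\bPhi):\E(\bphi)+(q-q_0)\,\div\bPhi\big)\,d\bx\\
&\le C\norm{\nabla\bPhi}\big(\norm{\nabla\bphi}+\norm{\nabla\bz}\big)\le C\norm{\nabla\bPhi}\big(\norm{\nabla\bphi}+\norm{\nabla\bPhi}\big).
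\end{align*}
Hence $\norm{\nabla\bphi}_{L^2(\R^3)}\le C\norm{\nabla\bPhi}$. Corollary \ref{trace} and \eqref{Phi} complete the proof.
\end{proof}

\section{Proof of Lemma \ref{residual}}\label{sec_residual}
We subtract from $\bu^{\rm s}$ the flow of a straight segment with constant force density. That flow can be computed exactly, and a single kernel bound controls the difference.

\begin{proof}[Proof of Lemma \ref{residual}]
By linearity we may assume $\norm{\bff}_{C^1(\T)}\le1$. Fix $s$, write $\be=\be_t(s)$ and $\Y(t)=\X(s)-\X(s+t)$, and define
\begin{align*}
\mc{M}(\by)&=\int_{-1/2}^{1/2}\mc{G}(\by-t\be)\,dt,\\
\bm{D}(\by)&=\int_{-1/2}^{1/2}\big[\mc{S}(\by+\Y(t))\bff(s+t)-\mc{S}(\by-t\be)\bff(s)\big]\,dt .
\end{align*}
Both are smooth in a three-dimensional neighborhood of the punctured normal disk $\{\by\perp\be,\ 0<\abs{\by}\le\epsilon\}$. There,
\begin{equation}\label{split}
8\pi\bu^{\rm s}(\X(s)+\by)=\mc{M}(\by)\bff(s)+\bm{W}(\by),\qquad \bm{W}=\bm{D}+\frac{\epsilon^2}{4}\Delta\bm{D}.
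\end{equation}

\emph{The difference.} Let $\by\perp\be$ and $\abs{\by}\le\epsilon$. We have $\abs{\by+\Y}\ge\abs{\by}$, since $\X(s)$ is the point of the curve nearest to $\X(s)+\by$. We also have $\abs{\by+\Y}\ge c_\Gamma\abs{t}-\abs{\by}$ by \eqref{chord}. Thus both $\by+\Y$ and $\by-t\be$ lie outside a ball of radius $c(\abs{t}+\abs{\by})$ about the origin. Their distance is at most $\kappa_{\max}t^2/2$, so they can be joined outside this ball by a path of length at most $Ct^2$. Now $\nabla^k\mc{S}$ is homogeneous of degree $-k-1$, and $\abs{\bff(s+t)-\bff(s)}\le\abs{t}$. For $0\le k\le3$ we conclude that
\[ \abs{\nabla^k\mc{S}(\by+\Y)\bff(s+t)-\nabla^k\mc{S}(\by-t\be)\bff(s)}\le\frac{C\abs{t}}{(\abs{t}+\abs{\by})^{k+1}} . \]
The case $k=0$ shows that $\bm{D}$ is continuous on the whole normal disk, with $\abs{\bm{D}(0)}\le C$. Integrating in $t$ in the other cases gives, on the punctured disk,
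\[ \abs{\nabla\bm{D}}\le C\big|\log\abs{\by}\big|,\qquad \abs{\nabla^2\bm{D}}\le C\abs{\by}^{-1},\qquad \abs{\nabla^3\bm{D}}\le C\abs{\by}^{-2}. \]
Integrating the first of these bounds along a radius, we obtain
\begin{equation}\label{W}
\abs{\bm{W}(\epsilon\be_\rho)-\bm{D}(0)}+\epsilon\abs{\nabla\bm{W}(\epsilon\be_\rho)}\le C\epsilon L .
\end{equation}

\emph{The segment.} With $m=(t^2+\epsilon^2)^{1/2}$, the part of $\mc{G}(\epsilon\be_\rho-t\be)$ that is even in $t$ is
\[ \Big(\frac1m+\frac{\epsilon^2}{2m^3}\Big)\I+\Big(\frac1{m^3}-\frac{3\epsilon^2}{2m^5}\Big)\big(t^2\be\be^{\rm T}+\epsilon^2\be_\rho\be_\rho^{\rm T}\big). \]
In terms of $\ell={\rm arsinh}(t/\epsilon)$ and $\tau=t/m$, the coefficients of $\I$, $\be\be^{\rm T}$ and $\be_\rho\be_\rho^{\rm T}$ have antiderivatives $\ell+\tau/2$, $\ell-\tau-\tau^3/2$ and $(\tau^3-\tau)/2$. Evaluating $\ell$ and $\tau$ at $t=\frac12$, where $\ell=L+O(\epsilon^2)$ and $\tau=1+O(\epsilon^2)$, we find
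\begin{equation}\label{M}
\mc{M}(\epsilon\be_\rho)=(2\ell+\tau)\I+(2\ell-2\tau-\tau^3)\be\be^{\rm T}+(\tau^3-\tau)\be_\rho\be_\rho^{\rm T}.
\end{equation}
On the other hand, $\mc{S}(-t\be)=(\I+\be\be^{\rm T})/\abs{t}$ and
\[ \int_{-1/2}^{1/2}\Big(\frac{\pi}{\abs{\sin\pi t}}-\frac1{\abs{t}}\Big)dt=2\log\frac4\pi, \]
so the definition \eqref{SBT} reads
\begin{equation}\label{uC}
8\pi\bu^{\rm s}_{\rm C}(s)=\big[(2L+1)\I+(2L-3)\be\be^{\rm T}\big]\bff(s)+\bm{D}(0).
\end{equation}
This gives $\abs{\bu^{\rm s}_{\rm C}}\le CL$. Comparing \eqref{uC} with \eqref{split}--\eqref{M} gives $\abs{\bu^{\rm s}-\bu^{\rm s}_{\rm C}}\le C\epsilon L$ on $\Gamma_\epsilon$.

\emph{Tangential derivatives.} Only the last term of \eqref{M} depends on $\theta$, and it is $O(\epsilon^2)$. Hence $\abs{(\be_\theta\cdot\nabla)\mc{M}}\le C\epsilon$ at $\by=\epsilon\be_\rho$. At the same point,
\[ (\be\cdot\nabla)\mc{M}=\mc{G}(\by+\be/2)-\mc{G}(\by-\be/2) \]
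is bounded. By \eqref{split} and \eqref{W}, the derivatives of $\bu^{\rm s}$ in the directions $\be_t$ and $\be_\theta$ are therefore at most $CL$ on $\Gamma_\epsilon$. By \eqref{frame}, this gives $\abs{\p_\theta\bu^{\rm s}}+\epsilon\abs{\p_s\bu^{\rm s}}\le C\epsilon L$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{pressure}}\label{app}
The vorticity $\bm{\zeta}=\curl\bz$ is harmonic in $\Omega_\epsilon$, and $\nabla q=-\curl\bm{\zeta}$. Let $h$ be a $1$-Lipschitz function with compact support in $\Omega_\epsilon$. Testing $\Delta\bm{\zeta}=0$ with $h^2\bm{\zeta}$ gives Caccioppoli's inequality $\norm{h\nabla\bm{\zeta}}_{L^2}\le2\norm{\bm{\zeta}}_{L^2}$. Take $h=(\min\{\rho-\epsilon,\,r_{\max}-\rho\}-\delta)_+$ and let $\delta\downarrow0$. This yields
\begin{equation}\label{cacc}
\norm{(\rho-\epsilon)\nabla q}_{L^2(\{\epsilon<\rho<3r_{\max}/4\})}\le C\norm{\nabla\bz}_{L^2(\Omega_\epsilon)}.
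\end{equation}
In the coordinates $(\rho,\theta,s)$, the shell $A=\{r_{\max}/2<\rho<3r_{\max}/4\}$ is a box independent of $\epsilon$, on which $\rho-\epsilon\ge r_{\max}/4$. By Poincar\'e's inequality in this box, \eqref{comparable} and \eqref{cacc}, there is a constant $q_0$ with
\begin{equation}\label{poinc}
\norm{q-q_0}_{L^2(A)}\le C\norm{\nabla\bz}_{L^2(\Omega_\epsilon)}.
\end{equation}
Let $g=\psi\,(q-q_0)$. For fixed $(s,\theta)$ and $\epsilon<a<r_{\max}$, integration by parts gives
\[ \int_a^{r_{\max}}g^2\rho\,d\rho=-\int_a^{r_{\max}}(\rho^2-a^2)\,g\,\p_\rho g\,d\rho\le2\int_a^{r_{\max}}\abs{g}\,(\rho-\epsilon)\abs{\p_\rho g}\,\rho\,d\rho . \]
Apply Cauchy--Schwarz and let $a\downarrow\epsilon$ to obtain the Hardy inequality
\[ \int_\epsilon^{r_{\max}}g^2\rho\,d\rho\le4\int_\epsilon^{r_{\max}}(\rho-\epsilon)^2\abs{\p_\rho g}^2\rho\,d\rho . \]
Here $\p_\rho g=\psi\,\p_\rho q+\psi'(q-q_0)$, and $\psi'$ vanishes outside $A$. After integration in $s$ and $\theta$, the right side is at most $C\norm{\nabla\bz}_{L^2(\Omega_\epsilon)}^2$ by \eqref{cacc} and \eqref{poinc}. Since $2\epsilon<r_{\max}/2$, we have $g=q-q_0$ on $\{\epsilon<\rho<2\epsilon\}$, and the lemma follows. \hfill$\square$

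\end{document}
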